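# Two-sample testing by betting: a short proof using Ville's inequality twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shekhar and Ramdas gives the level, consistency, wealth growth rate, expected sample size and error exponent of a sequential two-sample test. We give a short, self-contained proof. We first prove a wealth inequality whose penalty does not depend on time. Ville's inequality, applied under the alternative, then controls the wealth at all times by one random variable of mean at most one, and the sample size bound follows by counting. We quote no regret bound, no Bernstein or Freedman inequality, and no form of Sanov's theorem. Two clauses of the printed theorem need amendment, as we show by counterexamples. The amended clauses contain everything the original argument establishes.

## 1. The test and the theorem

Let $(X_t,Y_t)_{t\ge1}$ be i.i.d. with law $P\times Q$ on $\mathcal X\times\mathcal X$, and let $(\mathcal F_t)$ be their natural filtration. Let $\mathcal G=-\mathcal G$ be a class of measurable functions $\mathcal X\to[-\frac12,\frac12]$. Assume that
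$$d_{\mathcal G}(P',Q')=\sup_{g\in\mathcal G}\Big(\int g\,dP'-\int g\,dQ'\Big)$$
is positive whenever $P'\ne Q'$.

A prediction strategy chooses $g_t\in\mathcal G$ from the first $t-1$ pairs. Its payoffs and its regret $R_n$ are given by
$$v_t=g_t(X_t)-g_t(Y_t),\qquad S_n=\sum_{t\le n}v_t,\qquad V_n=\sum_{t\le n}v_t^2,$$
$$R_n=\sup_{g\in\mathcal G}\sum_{t\le n}\big(g(X_t)-g(Y_t)\big)-S_n .$$
As is implicit in [1], the strategy and $R_n$ are assumed measurable.

The bets follow the Online Newton Step (ONS). Put $c=2/(2-\log3)\in(2,\frac52)$, $\lambda_1=0$, $a_0=1$, and
$$z_t=\frac{v_t}{1+\lambda_tv_t},\qquad a_t=a_{t-1}+z_t^2,\qquad 
\lambda_{t+1}=\operatorname{clip}_{[-1/2,\,1/2]}\Big(\lambda_t+\frac{cz_t}{a_t}\Big).$$
For $\alpha\in(0,1)$, the wealth and the rejection time are
$$K_n=\prod_{t\le n}(1+\lambda_tv_t),\qquad \tau=\inf\{n\ge1:K_n\ge1/\alpha\}.$$

For $(X,Y)\sim P\times Q$ and $g\in\mathcal G$, write
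$$\mu(g)=\mathbb E[g(X)-g(Y)],\qquad q(g)=\mathbb E[(g(X)-g(Y))^2],$$
$$\Delta=\sup_g\mu(g),\qquad \sigma^2=\sup_g\operatorname{Var}(g(X)-g(Y)),\qquad s^2=\sigma^2+\Delta^2.$$
Since $|\mu(g)|\le\Delta\le1$, we have $q(g)\le s^2$. By independence,
$$\mathbb E[v_t\mid\mathcal F_{t-1}]=\mu(g_t),\qquad \mathbb E[v_t^2\mid\mathcal F_{t-1}]=q(g_t).$$

A *witness* is a function $g^*\in\mathcal G$ with $\mu(g^*)=\Delta$. We do not assume that one exists. The second moment of near-witnesses is
$$\bar q=\lim_{\varepsilon\downarrow0}q_\varepsilon,\qquad q_\varepsilon=\sup\{q(g):\mu(g)\ge\Delta-\varepsilon\}.$$
For a nonincreasing sequence $r_n\in[0,1]$, put $E_n=\{R_n\le nr_n\}$ and
$$n_0=\min\Big\{n\ge1:\ r_n+\frac{\log(n/\alpha)}n+\sigma\sqrt{\frac{\log(n/\alpha)}n}<\Delta\Big\},$$
$$n_1=\min\{n\ge1:\ r_n\le\Delta+\sigma^2-\Delta^2/2\}.$$
Finally, let $\beta=\sup_{\varepsilon>0}\beta_\varepsilon$, where
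$$\beta_\varepsilon=\tfrac12\inf\big\{\mathrm{KL}(P'\|P)+\mathrm{KL}(Q'\|Q):\ d_{\mathcal G}(P',Q')\le\varepsilon\big\}.$$

**Theorem** ([1, Theorem 1], with (c) and (d) amended).

**(a)** If $P=Q$, then $\mathbb P(\tau<\infty)\le\alpha$ for every prediction strategy.

In the remaining parts $P\ne Q$, so $\Delta>0$.

**(b)** If $\limsup R_n/n<\Delta$ almost surely, then $\tau<\infty$ almost surely.

**(c)** If $S_n/n\to\Delta$ almost surely, then almost surely $\tau<\infty$ and
$$\liminf_{n\to\infty}\frac{\log K_n}n\ \ge\ \frac\Delta4\Big(\frac\Delta\rho\wedge1\Big),\qquad\text{where }\ \rho:=\limsup_{n\to\infty}\frac{V_n}n\ \le\ \bar q .$$

**(d)** If $r_n\to0$ and $\alpha\le\alpha_0<1$, then
$$\mathbb E\tau\le Cn_0+n_1+\sum_{n\ge1}\mathbb P(E_n^c),$$
where $C$ depends only on $\alpha_0$.

**(e)** If $r_n\to0$ and $\mathbb P(E_n^c)=0$ for all large $n$, then
$$\liminf_{n\to\infty}-\frac1{2n}\log\mathbb P(\tau>n)\ge\beta .$$

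### Relation to the printed statement

Parts (a), (b) and (e) are as in [1]. We read the "lim" printed in (e) as $\liminf$, as the proof in [1] does.

**Part (c).** The printed lower bound is $\Delta(\Delta/q(g^*)\wedge1)$, which is false for two reasons.

- It omits the factor $\frac14$ that appears in its own proof (Example 1).
- That proof uses $V_n/n\to q(g^*)$, which does not follow from the hypothesis (Example 2).

When this convergence does hold, $\rho=q(g^*)$, and (c) is the bound that proof gives. Moreover, $\bar q=q(g^*)$ for the kernel and Euclidean balls to which [1] applies the theorem (Section 5).

**Part (d).** The printed bound is $\mathbb E\tau=O(n_0+\sum_n\mathbb P(E_n^c))$, with the uniformity of the constant unspecified. Note that $r_{n_0}<\Delta$ and $n_1\le\min\{n:r_n\le\Delta/2\}$. Hence (d) gives the printed bound in each of the following senses.

- It holds for every fixed problem and every $(r_n)$ as $\alpha\to0$. Indeed $n_1$ does not depend on $\alpha$, while $n_0\ge\log(1/\alpha)$.
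- It holds uniformly over all problems for rates $r_n=\min\{1,Bn^{-\gamma}\}$ with fixed $\gamma>0$, because $n_1\le\lceil2^{1/\gamma}\rceil n_0$.
- It holds uniformly over all sequences $(r_n)$ and all problems with $\sigma^2\ge\Delta^2/2$, because then $n_1\le n_0$.

Uniformly over all problems and all sequences, the printed bound is false (Example 3). The proof in [1] obtains a bound in terms of a sample size that is at least $\max(n_0,n_1)$, and then asserts that this is $O(n_0)$. So (d) is at least as strong as the bound derived there.

## 2. Previous proofs and what is new

The only proof of the whole theorem that I know is that of Shekhar and Ramdas [1]. They revised it in 2025, after Durand and Wintenberger found an error in the argument for (d). It quotes the ONS regret bound of Cutkosky and Orabona [2], and it quotes Sanov's theorem for (e). For (d), it splits $\{\tau>n\}$ into three events and applies Bernstein's and Freedman's inequalities at level $n^{-2}$, using a fourth-moment parameter. It then compares seven auxiliary sample sizes. This part takes three further lemmas.

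Later papers treat parts of the theorem or related problems.

- Podkopaev et al. [3] prove the growth rate, with the factor $\frac14$, for a kernel independence test.
- Chugg et al. [4] and Durand and Wintenberger [5] bound expected rejection times for tests of means. They start from a regret or wealth bound for the bets and sum fixed-time deviation probabilities.
- Waudby-Smith, Sandoval and Jordan [6] obtain sharp asymptotics for i.i.d. payoffs and a class of portfolio strategies that excludes ONS.
- Zhao [7] gives a short derivation of validity and consistency for Hilbert balls. It takes the betting regret bound as an input and refers to [1] for (d) and (e).

The simplification here has two steps.

1. We absorb the logarithmic regret of ONS into the quadratic term (Lemma 1). The penalty then has no $\log n$, so no inequality of the form $n\gtrsim\log n$ has to be solved.
2. We compare with a deterministic bet, and control the linear and quadratic terms together, at all times, by one supermartingale (Lemma 2). This replaces the case split, both concentration inequalities, the fourth moment and the summation of deviation probabilities.

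The underlying techniques are classical. The potential in Lemma 1 is that of Hazan, Agarwal and Kale [8], as used in [2]. Lemma 2 is a line-crossing argument of the kind surveyed in [9]. The conditioning argument for (e) is Csiszár's [10]. All three are written out in full. To my knowledge, this proof, the explicit bound (4) and the counterexamples are new.

Besides Jensen's inequality, the proof uses two textbook facts.

- **Ville's inequality** [11]. A nonnegative supermartingale with $M_0=1$ satisfies $\mathbb P(\sup_nM_n\ge x)\le1/x$ for all $x>0$.
- **The martingale strong law.** If $(\zeta_t)$ is adapted and uniformly bounded, then $\frac1n\sum_{t\le n}(\zeta_t-\mathbb E[\zeta_t\mid\mathcal F_{t-1}])\to0$ almost surely.

## 3. Two lemmas

For $x>-1$ we have
$$x-\log(1+x)=x^2\int_0^1\frac{y\,dy}{1+xy}.$$
The integral decreases in $x$. It equals $1/(2c)$ at $x=2$, and $4\log2-2<\frac45$ at $x=-\frac12$. Therefore
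$$\log(1+x)\le x-\frac{x^2}{2c}\quad(-1<x\le2),\qquad\quad \log(1+x)\ge x-\frac45x^2\quad(x\ge-\tfrac12).\tag{1}$$

**Lemma 1.** For every sequence $v_t\in[-1,1]$, every $n$ and every $u\in(0,\frac12]$,
$$\log K_n\ \ge\ uS_n-u^2V_n-3\log(5/u).\tag{2}$$

*Proof.* Put $x_t=(u-\lambda_t)z_t$, so that
$$1+x_t=\frac{1+uv_t}{1+\lambda_tv_t}\in[\tfrac13,3].$$
Let $\Phi_t=a_t(\lambda_{t+1}-u)^2$. Clipping does not increase the distance to $u$, so
$$\begin{aligned}\Phi_t&\le a_t(\lambda_t-u+cz_t/a_t)^2\\&=\Phi_{t-1}+x_t^2-2cx_t+c^2z_t^2/a_t\\&\le\Phi_{t-1}-2c\log(1+x_t)+c^2\log(a_t/a_{t-1}).\end{aligned}$$
The last step uses (1) and $z_t^2/a_t=1-a_{t-1}/a_t\le\log(a_t/a_{t-1})$. Summing, with $\Phi_0=u^2$ and $\Phi_n\ge0$, gives
$$\sum_{t\le n}\log(1+uv_t)-\log K_n\le\frac{u^2}{2c}+\frac c2\log a_n .$$

Apply $\log y\le y-1$ at $y=u^2a_n/25$, and use $a_n\le1+4V_n$. The right side is then at most
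$$c\log\frac5u+\frac{2c}{25}u^2V_n+\Big(\frac{u^2}{2c}+\frac{cu^2}{50}-\frac c2\Big)\ \le\ 3\log\frac5u+\frac15u^2V_n .$$
By (1), the sum on the left is at least $uS_n-\frac45u^2V_n$. This proves (2). ∎

**Lemma 2.** Let $P\ne Q$. For each $u\in(0,\frac12]$ there is a random variable $W_u\ge0$ with $\mathbb EW_u\le1$ such that, simultaneously for all $n\ge1$,
$$\log K_n\ \ge\ un\Big(\Delta-\frac{R_n}n-4us^2\Big)-3\log\frac5u-W_u.\tag{3}$$

*Proof.* Choose $g\in\mathcal G$ with $\mu(g)\ge\Delta-us^2/2$. Put
$$w_t=g(X_t)-g(Y_t),\qquad \xi_t=u^2v_t^2-uw_t,\qquad \kappa=u\Delta-4u^2s^2 .$$
Then $|\xi_t|\le1$ and $\xi_t^2\le\frac12u^2v_t^2+2u^2w_t^2$. Since $e^x\le1+x+x^2$ on $[-1,1]$,
$$\mathbb E[e^{\xi_t}\mid\mathcal F_{t-1}]\le1-u\mu(g)+\tfrac72u^2s^2\le1-\kappa\le e^{-\kappa}.$$
So $M_n=\exp(n\kappa+\sum_{t\le n}\xi_t)$ is a supermartingale with $M_0=1$. By Ville's inequality, $W_u=\sup_{n\ge0}\log M_n$ satisfies $\mathbb P(W_u\ge x)\le e^{-x}$. Hence $\mathbb EW_u\le1$.

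The definition of regret gives $S_n\ge\sum_{t\le n}w_t-R_n$. Therefore
$$uS_n-u^2V_n\ \ge\ -\sum_{t\le n}\xi_t-uR_n\ \ge\ n\kappa-W_u-uR_n .$$
Substitute this into (2). ∎

## 4. Proof of the theorem

**(a)** If $P=Q$, then $\mathbb E[v_t\mid\mathcal F_{t-1}]=0$. The bet $\lambda_t$ is $\mathcal F_{t-1}$-measurable, so $K_n$ is a positive martingale with $K_0=1$. Apply Ville's inequality.

**(b)** Almost surely $W_{1/k}<\infty$ for every integer $k\ge2$. On such a path, choose $u=1/k$ so small that $4us^2<\Delta-\limsup R_n/n$. Then (3) gives $K_n\to\infty$.

**(c)** For $\varepsilon>0$, every $g\in\mathcal G$ satisfies
$$q(g)\le q_\varepsilon+(\Delta-\mu(g))/\varepsilon .$$
Indeed, either $\mu(g)\ge\Delta-\varepsilon$, or the last term exceeds $1\ge q(g)$. Thus $v_t^2+(v_t-\Delta)/\varepsilon$ has conditional mean at most $q_\varepsilon$. The strong law and $S_n/n\to\Delta$ give $\rho\le q_\varepsilon$ almost surely. Letting $\varepsilon\downarrow0$ along a sequence gives $\rho\le\bar q$.

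By Cauchy–Schwarz, $\rho\ge\Delta^2>0$. Inequality (2) holds on every path for every $u$, so we may take $u=\frac12(\frac\Delta\rho\wedge1)$. This gives
$$\liminf_{n\to\infty}\frac{\log K_n}n\ge u\Delta-u^2\rho\ge\frac{u\Delta}2>0,$$
which is the claimed rate and implies $\tau<\infty$.

**(d)** Fix any $m\ge1$ with $\delta:=\Delta-r_m>0$. Put $D=1+s^2/\delta$ and $u=1/(8D)$, so that $4us^2\le\delta/2$. Suppose that $m\le n<\tau$ and that $E_n$ holds. Then $K_n<1/\alpha$, and the bracket in (3) is at least $\delta/2$. Hence
$$n<T:=\frac{16D}\delta\Big(\log\frac1\alpha+3\log(40D)+W_u\Big).$$
Now $\tau$ is the number of integers $n$ with $0\le n<\tau$. Counting them gives
$$\tau\le m+T+\sum_{n\ge m}\mathbf 1_{E_n^c}.$$
Taking expectations, we obtain for every $\alpha\in(0,1)$
$$\boxed{\ \mathbb E\tau\le m+\frac{16D}\delta\Big(\log\frac1\alpha+3\log(40D)+1\Big)+\sum_{n\ge m}\mathbb P(E_n^c).\ }\tag{4}$$

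To express this through $n_0$, take $m=\max(n_0,n_1)$ and put $\ell=\log(n_0/\alpha)$. Since $m\ge n_0$, we have $\delta>\ell/n_0$ and $\delta^2>\sigma^2\ell/n_0$. Since $m\ge n_1$, we have $\Delta^2\le2(\delta+\sigma^2)$. Therefore
$$D\le\frac D\delta=\frac{\delta+\sigma^2+\Delta^2}{\delta^2}\le3\Big(\frac1\delta+\frac{\sigma^2}{\delta^2}\Big)\le\frac{6n_0}\ell .$$
The middle term of (4) is thus at most
$$96\,n_0\,\frac{3\ell+3\log(240/\ell)+1}{\ell}.$$
The fraction is bounded above on $\ell\ge\log(1/\alpha_0)$, and $m\le n_0+n_1$. This proves (d).

**(e)** Fix $\varepsilon\in(0,1]$, and put $u=\varepsilon/2$ and $A=\{\tau>n\}$. By (2) and $V_n\le n$, for all large $n$ we have, almost surely on $A$,
$$\sup_{g\in\mathcal G}\frac1n\sum_{t\le n}\big(g(X_t)-g(Y_t)\big)=\frac{S_n+R_n}n\le u+\frac{\log(1/\alpha)+3\log(5/u)}{un}+r_n\le\varepsilon.\tag{5}$$
We show that $\mathbb P(A)\le e^{-2n\beta_\varepsilon}$ for these $n$. Assume $\mathbb P(A)>0$, and define
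$$P'=\frac1n\sum_{t\le n}\mathbb P(X_t\in\cdot\mid A),\qquad Q'=\frac1n\sum_{t\le n}\mathbb P(Y_t\in\cdot\mid A).$$
Averaging (5) over $A$, for each fixed $g$, gives $d_{\mathcal G}(P',Q')\le\varepsilon$.

Since $P'\le P/\mathbb P(A)$ and $Q'\le Q/\mathbb P(A)$, the densities $f=dP'/dP$ and $h=dQ'/dQ$ exist and are bounded. The product $L=\prod_{t\le n}f(X_t)h(Y_t)$ has mean one. By the definition of $P'$ and $Q'$,
$$\mathbb E[\log L\mid A]=n\int\log f\,dP'+n\int\log h\,dQ'\ \ge\ 2n\beta_\varepsilon .$$
These integrals converge absolutely, because $f|\log f|$ and $h|\log h|$ are bounded. Jensen's inequality now gives
$$1\ge\mathbb P(A)\,\mathbb E[L\mid A]\ge\mathbb P(A)\,e^{2n\beta_\varepsilon}.$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. ∎

**Remark.** Take $m=\min\{n:r_n\le\Delta/2\}$ in (4). The middle term is then at most an absolute constant times
$$\Big(\frac{\sigma^2}{\Delta^2}+\frac1\Delta\Big)\log\frac{2+\sigma^2/\Delta}{\alpha}.$$
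When $\sigma^2=O(\Delta)$, this is $O(\Delta^{-1}\log(2/\alpha))$. It avoids the $\log(1/\Delta)$ that enters through $n_0$.

## 5. Why the amendments are needed

Nothing in this section is used in the proof above.

**For Hilbert balls, $\bar q=q(g^*)$.** Let $\mathcal G$ be the ball of radius $\frac12$ in the reproducing kernel Hilbert space of a kernel with $k(x,x)\le1$. The functional $\mu$ is linear, so $\mu(g)=4\Delta\langle g,g^*\rangle$ with $\|g^*\|=\frac12$. For $g\in\mathcal G$ it follows that
$$\|g-g^*\|_\infty^2\le\|g-g^*\|^2\le\tfrac12-2\langle g,g^*\rangle=\frac{\Delta-\mu(g)}{2\Delta}.$$
Near-witnesses therefore converge uniformly to $g^*$, and $\bar q=q(g^*)$.

In the examples, functions and distributions on a finite set are written as vectors.

**Example 1: the printed constant in (c) is impossible.** Let $\mathcal X=\{1,2\}$, $\mathcal G=[-\frac12,\frac12]^2$, $P=(1,0)$ and $Q=(0,1)$. Play $g_t=g^*=(\frac12,-\frac12)$. Then $v_t=\Delta=q(g^*)=1$, so the printed bound claims a growth rate of at least $1$. But $K_n\le(3/2)^n$.

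**Example 2: $q(g^*)$ cannot replace $\bar q$, whatever the constant.** Let $\mathcal X=\{1,2,3,4\}$ and $0<\eta<1$. Put
$$P=\big(\eta,0,\tfrac{1-\eta}2,\tfrac{1-\eta}2\big),\qquad Q=\big(0,\eta,\tfrac{1-\eta}2,\tfrac{1-\eta}2\big),$$
$$g^*=\tfrac12(1,-1,0,0),\qquad \mathcal G=(-\tfrac12,\tfrac12)^4\cup\{\pm g^*\}.$$
Then $\Delta=\eta$, the unique witness is $g^*$, and $q(g^*)=(\eta+\eta^2)/2\le\eta$. The printed rate is therefore $\eta$.

Let $g^\circ=\frac12(1,-1,1,-1)$, which has $\mu(g^\circ)=\eta$ and $q(g^\circ)\ge\frac12$. Play $g_t=(1-1/t)g^\circ$. Then $S_n/n\to\Delta$ almost surely. With $b_t=(1-1/t)\lambda_t$, inequality (1) gives
$$\mathbb E[\log(1+\lambda_tv_t)\mid\mathcal F_{t-1}]\le b_t\eta-\frac{b_t^2}{4c}\le c\eta^2 .$$
By the strong law, the growth rate is at most $c\eta^2$. For small $\eta$, this is below any given positive multiple of $\eta$.

**Example 3: $n_1$ cannot be dropped from (d).** Use $\mathcal G,P,Q$ from Example 1, so that $\Delta=1$ and $\sigma=0$. The prediction strategy can produce any deterministic sequence $v_t\in\{\pm1\}$, and $R_n=n-S_n$.

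Call a sign sequence of length $N$ *good* if $S_n\ge n/\sqrt N$ for all $n\le N$. Every sequence with $S_N\ge\sqrt N$ has a good cyclic shift: start just after a minimizer of $S_n-nS_N/N$. For fair random signs and large $N$, the central limit theorem gives $\mathbb P(S_N\ge\sqrt N)>\frac1{10}$. So the sequence is good with probability greater than $\alpha:=1/(10N)$. For fair signs $K_n$ is a martingale. By Ville's inequality, some good sequence therefore has $K_n<1/\alpha$ for all $n\le N$.

Play this sequence, followed by $+1$ forever, and put $r_n=\sup_{k\ge n}R_k/k$. Then $r_n$ decreases to $0$, every $E_n$ holds, and $r_n\le1-N^{-1/2}$. Hence $n_0=O(\sqrt N\log N)$ and $\sum_n\mathbb P(E_n^c)=0$, while $\tau>N$.

**Example 4: $C$ must depend on $\alpha_0$.** In Example 1, change $P$ to $(\eta,1-\eta)$. Then $R_n=0$, so we may take $r_n=0$. For $\alpha$ close enough to $1$ we get $n_0=n_1=1$. But the wealth stays at $1$ until the first time $X_t=1$, so $\mathbb E\tau\ge1/\eta$.
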